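\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Db}{D}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\RG}{R\Gamma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
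\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Dualities and orientation for Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Autoequivalences of twisted K3 surfaces preserve the orientation of the positive directions in the Mukai lattice.
The same statement can be formulated for Calabi--Yau varieties of any even dimension.
We prove it, in all even dimensions, for autoequivalences with symmetric kernel and for a class of spherical twists.
It follows from a signature congruence modulo $8$, which holds for every duality on an admissible subcategory of a smooth projective variety.
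For twisted K3 surfaces, we show that orientation is the only obstruction to lifting a Hodge involution to a duality.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Donaldson \cite{Don90}, no diffeomorphism of a K3 surface reverses the orientation of the positive directions in its second cohomology.
Szendr\H{o}i \cite[Conj.~5.4]{Sze01} predicted the mirror statement for derived equivalences and the Mukai lattice.
It was proved by Huybrechts, Macr\`i and Stellari \cite{HMS09}, and for twisted K3 surfaces by Reinecke \cite{Rei19}.
Following \cite{Rei19}, we call an isometry \emph{signed} if it preserves this orientation.

The Mukai pairing is symmetric on every even-dimensional variety with trivial canonical bundle, so one can ask for more.

\begin{quest}\label{quest}
Let $X$ be a smooth, projective complex variety of even dimension with trivial canonical bundle.
Is every autoequivalence of $\Db(X)$ signed?
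\end{quest}

The proofs in \cite{HMS09,Rei19} deform the category until it has almost no spherical objects.
This cannot be done when $\dim X \geq 4$ and $\cO_X$ is spherical, because $\cO_X$ is then unobstructed.

In this note, we give a different argument, which uses neither deformations nor stability conditions.
It works in every dimension, but it needs the Fourier--Mukai kernel to be symmetric.
We therefore answer Question~\ref{quest} only in part, and we do not settle it for arbitrary autoequivalences.

\subsection*{The setup}

Let $Z$ be a smooth, projective complex variety and $\cA \subseteq \Db(Z)$ an admissible subcategory.
Examples include Kuznetsov components of Fano varieties.
They also include derived categories of twisted varieties, with $Z$ a Brauer--Severi scheme \cite{Ber09}.
Let $\cA^\vee$ be the admissible subcategory formed by the derived duals of objects of $\cA$.
Let $\sigma$ be the involution of $Z \times Z$ that exchanges the factors.

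\begin{defn}\label{defn:duality}
A \emph{duality} on $\cA$ is a $\sigma$-equivariant complex $P$ on $Z \times Z$ which lies in $\cA^\vee \boxtimes \cA^\vee$ and for which $\Phi_P$ restricts to an equivalence $\cA \xrightarrow{\sim} \cA^\vee$.
\end{defn}

The functor $\Psi(E) := \Phi_P(E)^\vee$ is then a contravariant involution of $\cA$.

The \emph{Mukai lattice} $L(\cA)$ is the even topological K-theory of $\cA$ modulo torsion; see \S\ref{subsect:mukai}.
It carries the Euler form $\chi$ and a Hodge structure of weight $0$, whose Weil operator we denote by $C$.
When $\chi$ is symmetric, the Mukai pairing is $-\chi$.
A duality induces a Hodge involution $\psi$ of $L(\cA)$ and a unimodular symmetric form
\[ b(x,y) := \chi(\psi x, y). \]

\subsection*{Our results}

The main theorem needs no Calabi--Yau assumption.

\begin{mainthm}\label{thm:signature}
For every duality on $\cA$, there is a Hodge class $w \in L(\cA)$ such that
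\[ b(w,x) \equiv b(x,x) \bmod 2 \quad \text{for all } x \in L(\cA) \qquad \text{and} \qquad b(w,w) = \tr(C\psi). \]
In particular, the signature of $b$ satisfies
\[ \sign(b) \equiv \tr(C\psi) \bmod 8. \]
\end{mainthm}

For $\cA = \Db(Z)$ and $P = \cO_\Delta$, the congruence is the reduction modulo $8$ of the Hodge index theorem $\sign(Z) = \sum (-1)^p h^{p,q}(Z)$.

Now assume that $\chi$ is symmetric, as it is when $\cA$ is Calabi--Yau of even dimension.
Let $\nu(\cA)$ be the negative index of the symmetric form $\chi(x,Cy)$ on $L(\cA)_\R$.

\begin{mainthm}\label{thm:orientation}
Assume that $\chi$ is symmetric on $L(\cA)$ and that $\cA$ admits a duality.
Then $\nu(\cA)$ is even.
If $\nu(\cA) \equiv 0 \bmod 4$, every duality on $\cA$ acts by a signed isometry.
Otherwise, none does.
\end{mainthm}

For the Mukai lattice of a K3 surface, or of any K3 category with the same Hodge--Riemann signs, we have $\nu = 2$.
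Thus all dualities on such a category are non-signed, whether or not it is known to carry a stability condition.
Towards Question~\ref{quest}, we obtain the following.

\begin{maincor}\label{cor:main}
Let $X$ be a connected, smooth, projective complex variety of even dimension $n$ with trivial canonical bundle.
The following autoequivalences of $\Db(X)$ are signed:
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{cor:symmetric} every autoequivalence $\Phi_P$ with $\sigma^*P \simeq P$;
\item\label{cor:twist} the twist along every spherical Fourier--Mukai functor $F \colon \cA \to \Db(X)$, with right adjoint $R$, such that $\cA$ admits a duality and the cone of $\id \to RF$ is the shifted Serre functor $S_\cA[-n]$.
\end{enumerate}
\end{maincor}

The same then holds for the normal subgroup that they generate.
In dimension two, Theorem~\ref{thm:orientation} has a converse.

\begin{mainthm}\label{thm:K3}
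Let $(X,\alpha)$ be a complex, projective twisted K3 surface with $B$-field lift $B$.
A Hodge isometry of $\widetilde{\Hh}(X,B,\Z)$ is induced by a duality on $\Db(X,\alpha)$ if and only if it is a non-signed involution.
\end{mainthm}

Only the existence statement is new here, since necessity follows from \cite[Thm.~A]{Rei19}.

\subsection*{Outline of the proof of Theorem~\ref{thm:signature}}

The integer $b(E,E)$ is the Euler characteristic of $\RG(P \otimes E \boxtimes E)$, on which $\sigma$ acts.
The trace of $\sigma$ has the same parity and is linear in $E$, so it defines a characteristic vector $w$.
In \S\ref{sect:localization}, we use the Lefschetz formula to identify $b(w,w)$ with the trace of $\sigma$ on $\RG(P \otimes Q)$, where $Q$ is the inverse kernel.
Because $P$ is invertible, this complex is the Hochschild homology of $\cA$.
In \S\ref{sect:hochschild}, this lets us compute the trace a second time, from the Hodge structure.
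Van der Blij's lemma then gives the congruence.

The equality of the two traces is an algebraic form of the relation between crosscap states and the Klein bottle index in the physics of orientifolds; see Brunner and Hori \cite{BH04}.
Taking traces on $E \boxtimes E$ goes back to Atiyah's power operations \cite{Ati66}.
The proof of Theorem~\ref{thm:K3} in \S\ref{sect:K3} adapts the way in which Huybrechts \cite{Huy16} lifts finite groups of isometries.

\subsection*{Notation and conventions}

We work over $\C$.
All functors are derived, and $\Db(Z)$ is the category of perfect complexes.
We write $\Phi_P(E) = \mathrm{pr}_{2*}(P \otimes \mathrm{pr}_1^*E)$ and use the same symbol for the induced maps on K-theory and cohomology.
The thick subcategory generated by the exterior products of objects of $\cA$ and $\cB$ is $\cA \boxtimes \cB$.
Traces on complexes and graded vector spaces are alternating.

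\section{Hodge theory of admissible subcategories}

\subsection{Lattice-theoretic preliminaries}

We use van der Blij's lemma in the following form.

\begin{lem}[{\cite[Lem.~II.5.2]{MH73}}]\label{lem:vdB}
Let $b$ be a unimodular symmetric form on a free $\Z$-module $L$ of finite rank.
If $w \in L$ satisfies $b(w,x) \equiv b(x,x) \bmod 2$ for all $x$, then $b(w,w) \equiv \sign(b) \bmod 8$.
\end{lem}

Let $\chi$ be a non-degenerate symmetric form on a real vector space $V$, and let $V_-$ be a maximal negative-definite subspace.
For an isometry $g$, let $o(g)$ be the sign of the determinant of
\[ V_- \xrightarrow{\;g\;} V \longrightarrow V_-, \]
where the second map is the orthogonal projection.
Then $o$ is a locally constant character of the orthogonal group and does not depend on $V_-$.
The isometry $g$ is signed if and only if $o(g) = 1$.

The next lemma is a standard computation with Seifert forms.

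\begin{lem}\label{lem:seifert}
Let $\beta$ be a non-degenerate bilinear form on a real vector space $W$.
Let $F \colon W \to V$ be a linear map with $\chi(Fx,Fy) = \beta(x,y) + \beta(y,x)$.
Define $R \colon V \to W$ by $\beta(x,Rv) = \chi(Fx,v)$.
Then $T := \id - FR$ is an isometry, and $o(T)$ is the sign of $\det \beta$.
\end{lem}

\begin{proof}
We have $\chi(Tv,Tv) = \chi(v,v) - 2\beta(Rv,Rv) + 2\beta(Rv,Rv)$, so $T$ is an isometry.
If $\beta$ is alternating, then $\det\beta > 0$, and $\id - tFR$ is an isometry for all $t \in \R$.
Hence $o(T) = 1$.

Otherwise, choose $e \in W$ with $\beta(e,e) \neq 0$ and put $W' := \{y \mid \beta(e,y) = 0\}$.
Then $W = \R e \oplus W'$ and $\det\beta = \beta(e,e)\det(\beta|_{W'})$.
The isometry $T_e$ attached to $\R e$ is the reflection in $Fe$, and $\chi(Fe,Fe) = 2\beta(e,e)$.
So $o(T_e)$ is the sign of $\beta(e,e)$.

Let $R'$ and $T'$ be the maps attached to $W'$, and write $Rv = ae + y$ with $y \in W'$.
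Pairing with $e$ gives $T_ev = v - aFe$.
For $x \in W'$, we have $\beta(x,e) = \chi(Fx,Fe)$, and therefore $\beta(x,y) = \chi(Fx,T_ev)$.
Thus $y = R'T_ev$ and $T = T'T_e$.
We conclude by induction on $\dim W$.
\end{proof}

\subsection{The Mukai lattice}\label{subsect:mukai}

We recall some standard facts; see \cite[\S 2]{AT14} and \cite[\S 5]{Per22}.
Let $K(Z)$ be the quotient of $K^0_{\mathrm{top}}(Z)$ by its torsion.
The Chern character identifies $K(Z)_\Q$ with $\Hh^{\mathrm{ev}}(Z,\Q)$.
Set
\[ \chi(x) := \int_Z \ch(x)\td(Z) \qquad\text{and}\qquad \chi(x,y) := \chi(x^\vee y). \]
The second form is unimodular.
Fourier--Mukai kernels act on $K(Z)$, compatibly with composition and adjunction.
On all of $\Hh^*(Z,\Q)$, a kernel $P$ acts by
\begin{equation}\label{eq:action}
a \longmapsto \mathrm{pr}_{2*}\bigl(\ch(P) \cdot \mathrm{pr}_1^*(a \cdot \td(Z))\bigr),
\end{equation}
and this action preserves the grading of $\bigoplus \Hh^{p,q}(Z)$ by $p-q$.

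Let $\Pi \colon \Db(Z) \to \cA$ be the right adjoint of the inclusion.
It is given by a kernel in $\Db(Z) \boxtimes \cA$ \cite[Thm.~7.1]{Kuz11}.
We define $L(\cA) \subseteq K(Z)$ and $\Hh(\cA) \subseteq \Hh^*(Z,\C)$ as the images of $\Pi$.
They have the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The form $\chi$ is unimodular on $L(\cA)$, and Fourier--Mukai equivalences between admissible subcategories induce isometries.
\item Every kernel in $\Db(Z) \boxtimes \cA$ maps $K(Z)$ into $L(\cA)$.
By Grothendieck duality, it follows that $L(\cA^\vee) = \{x^\vee \mid x \in L(\cA)\}$.
\item\label{item:adjunction} By adjunction, $\chi(yx) = \chi(y \cdot \Pi x)$ for $y \in L(\cA^\vee)$ and $x \in K(Z)$.
\end{enumerate}
The Hodge decomposition is
\[ L(\cA)_\C = \bigoplus_{j \in \Z} L^{j,-j}, \qquad L^{j,-j} := L(\cA)_\C \cap \bigoplus_{p-q=2j} \Hh^{p,q}(Z). \]
The Weil operator $C$ acts on $L^{j,-j}$ by $(-1)^j$.
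It is defined over $\R$.

\subsection{Dualities}\label{subsect:dualities}

Let $P$ be a duality on $\cA$ and write $\Phi := \Phi_P$.
For $x,y \in K(Z)$, put
\[ \psi(x) := \Phi(x)^\vee \qquad\text{and}\qquad b(x,y) := \chi\bigl(P \cdot (x \boxtimes y)\bigr) = \chi\bigl(\Phi(x)\,y\bigr) = \chi(\psi x,y). \]

\begin{lem}\label{lem:basic}
We have $\Phi\Pi = \Phi$ on $K(Z)$.
On $L(\cA)$, the form $b$ is symmetric and unimodular, and $\psi$ is a Hodge involution with $\chi(\psi x,\psi y) = \chi(y,x)$.
\end{lem}

\begin{proof}
The form $b$ is symmetric on $K(Z)$ because $\sigma^*P \simeq P$.
As $\Phi$ takes values in $L(\cA^\vee)$, property~\ref{item:adjunction} gives $b(y,x) = b(y,\Pi x)$.
Symmetry then yields $\Phi\Pi = \Phi$.

Since $\Phi \colon L(\cA) \to L(\cA^\vee)$ is a Hodge isometry, $\psi$ is a Hodge automorphism of $L(\cA)$ with $\chi(\psi x,\psi y) = \chi(y,x)$.
In particular, $b$ is unimodular on $L(\cA)$.
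Finally,
\[ \chi(\psi^2x,y) = b(\psi x,y) = b(y,\psi x) = \chi(\psi y,\psi x) = \chi(x,y), \]
so $\psi^2 = \id$.
\end{proof}

\begin{rem}\label{rem:linearization}
Suppose that $\Hom(P,P) = \C$ and that there is an isomorphism $\lambda \colon P \to \sigma^*P$.
After rescaling, $\sigma^*\lambda \circ \lambda = \id$.
In characteristic zero, such a pair $(P,\lambda)$ comes from an equivariant complex \cite[Thm.~9.6]{Ela11}.
So for simple kernels, the equivariant structure in Definition~\ref{defn:duality} exists as soon as $\sigma^*P \simeq P$.
\end{rem}

\section{The characteristic vector}\label{sect:localization}

\subsection{Localization along the diagonal}

Let $G$ be a class in the $\sigma$-equivariant topological K-theory of $Z \times Z$.
Its restriction to the diagonal has an invariant part $G^+$ and an anti-invariant part $G^-$.
Let $\rho$ be the ring automorphism of $\Hh^{\mathrm{ev}}(Z,\Q)$ that multiplies $\Hh^{2k}$ by $2^k$.
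We define $\gamma(G) \in K(Z)_\Q$ by
\[ \rho\bigl(\ch \gamma(G)\bigr) = \ch(G^+) - \ch(G^-). \]
Then $\gamma$ is a ring homomorphism, and $\gamma\bigl((f \times f)^*G\bigr) = f^*\gamma(G)$ for every morphism $f$.

\begin{lem}\label{lem:gamma}
The map $\gamma$ has the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{gamma:square} If $E$ is a topological vector bundle or a perfect complex on $Z$, then $\gamma(E \boxtimes E) = [E]$.
\item\label{gamma:index} The trace of $\sigma$ on the equivariant index of $G$ is $\chi(\gamma(G))$.
For an equivariant perfect complex $G$, this is the trace of $\sigma$ on $\RG(G)$.
\item\label{gamma:push} If $f \colon Z \to Z'$ is a smooth morphism of smooth, projective varieties and $G$ is an equivariant perfect complex, then $\gamma\bigl((f \times f)_*G\bigr) = f_*\gamma(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{gamma:square} is the identity $\ch(\operatorname{Sym}^2E) - \ch(\Lambda^2E) = \rho(\ch E)$.

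For \ref{gamma:push}, let $x_1,\dots,x_m$ be the Chern roots of the relative tangent bundle $T_f$.
The involution acts by $-1$ on the normal bundles of both diagonals.
The Lefschetz--Riemann--Roch theorem \cite{BFQ79} therefore states that
\[ \rho\Bigl(\ch\gamma\bigl((f\times f)_*G\bigr)\Bigr) = f_*\Bigl(\rho\bigl(\ch\gamma(G)\bigr) \prod_{i=1}^m \frac{x_i}{(1-e^{-x_i})(1+e^{-x_i})}\Bigr). \]
The product equals $2^{-m}\rho(\td T_f)$, and on cohomology we have $2^{-m}f_*\rho = \rho f_*$.
So the right-hand side is $\rho f_*\bigl(\ch\gamma(G)\td T_f\bigr) = \rho\bigl(\ch f_*\gamma(G)\bigr)$.

Part \ref{gamma:index} is the same computation with $Z'$ a point.
For topological classes, the displayed formula is the equivariant index theorem \cite{AS68a,AS68b}.
\end{proof}

\subsection{Construction of the vector}

Let $P$ be a duality on $\cA$.
The kernel $P \boxtimes P$ is equivariant under the exchange of its two factors, so $\Phi \boxtimes \Phi$ acts on equivariant complexes.
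Assume that $Q$ is an equivariant complex on $Z \times Z$ with an equivariant isomorphism
\begin{equation}\label{eq:Q}
(\Phi \boxtimes \Phi)(Q) \simeq P.
\end{equation}
We construct such a $Q$ in Proposition~\ref{prop:trace}.

\begin{prop}\label{prop:w}
The class $w := \Pi\gamma(Q)$ is an integral Hodge class in $L(\cA)$.
It satisfies $b(w,x) \equiv b(x,x) \bmod 2$ for all $x \in L(\cA)$, and
\[ b(w,w) = \tr\bigl(\sigma \mid \RG(P \otimes Q)\bigr). \]
\end{prop}

\begin{proof}
By construction, $w$ is a rational Hodge class.
We have
\[ (\Phi \boxtimes \Phi)(Q) = (\mathrm{pr}_2 \times \mathrm{pr}_2)_*\bigl((P \boxtimes P) \otimes (\mathrm{pr}_1 \times \mathrm{pr}_1)^*Q\bigr). \]
Apply $\gamma$, and use Lemma~\ref{lem:gamma}\ref{gamma:square} and \ref{gamma:push} for the variety $Z \times Z$.
Together with \eqref{eq:Q} and Lemma~\ref{lem:basic}, this gives
\[ \gamma(P) = \Phi\bigl(\gamma(Q)\bigr) = \Phi(w). \]

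Let $E$ be a topological vector bundle on $Z$.
Then
\[ b(w,E) = \chi\bigl(\gamma(P)\,[E]\bigr) = \chi\bigl(\gamma(P \otimes (E \boxtimes E))\bigr). \]
By Lemma~\ref{lem:gamma}\ref{gamma:index}, this is the trace of an involution on a virtual representation of dimension $b(E,E)$.
Hence it is an integer of the same parity as $b(E,E)$.
Vector bundles generate $K(Z)$, and $x \mapsto b(x,x)$ is additive modulo $2$.
So for every $x \in K(Z)$, the number $b(w,x)$ is an integer congruent to $b(x,x)$ modulo $2$.
As $b$ is unimodular on $L(\cA)$, it follows that $w \in L(\cA)$.

Lastly, $\gamma(P) = \Phi(w)$ lies in $L(\cA^\vee)_\Q$.
Property~\ref{item:adjunction} of \S\ref{subsect:mukai} gives
\[ b(w,w) = \chi\bigl(\gamma(P) \cdot \Pi\gamma(Q)\bigr) = \chi\bigl(\gamma(P)\gamma(Q)\bigr) = \chi\bigl(\gamma(P \otimes Q)\bigr). \]
We conclude by Lemma~\ref{lem:gamma}\ref{gamma:index}.
\end{proof}

\section{The involution on Hochschild homology}\label{sect:hochschild}

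It remains to construct $Q$ and to compute the trace in Proposition~\ref{prop:w}.
An overall sign would affect the congruence, so we use only canonical identifications.

\subsection{Perfect pairings}\label{subsect:pairings}

We work in the symmetric monoidal $\infty$-category of small dg categories over $\C$ up to Morita equivalence, with unit $\one = \Db(\operatorname{Spec}\C)$.
A pairing $e \colon \cA \otimes \cB \to \one$ is \emph{perfect} if it exhibits $\cB$ as the dual of $\cA$.
For admissible subcategories, we have $\cA \otimes \cB \simeq \cA \boxtimes \cB$, and the pairing
\[ \Gamma \colon \cA \otimes \cA^\vee \to \one, \qquad (E,F) \mapsto \RG(E \otimes F), \]
is perfect.
For $\Db(Z)$ this follows from \cite[Thm.~1.2]{BFN10}, and it passes to admissible subcategories because they are retracts.
In particular, $\Fun(\cA \otimes \cA,\one) \simeq \cA^\vee \boxtimes \cA^\vee$, compatibly with the exchange of factors.

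Let $\mathcal{T}$ be the space of triples $t = (\cA,\cB,e)$ with $e$ perfect.
The group $\Z/2$ acts on $\mathcal{T}$ by exchanging $\cA$ and $\cB$; we write $t \mapsto \bar t$.
A duality $P$ defines a homotopy fixed point
\[ t_P := \bigl(\cA,\cA,\RG(P \otimes -)\bigr). \]

For any triple $t$, consider the functor
\[ \kappa_t \colon \cA \otimes \cB \to \Fun(\cA \otimes \cB,\one), \qquad \kappa_t(E \otimes F)(E' \otimes F') := e(E,F') \otimes e(E',F). \]
It is the tensor product of the equivalences $\cA \to \Fun(\cB,\one)$ and $\cB \to \Fun(\cA,\one)$, and hence an equivalence.
Its formation is $\Z/2$-equivariant, since exchanging $\cA$ and $\cB$ exchanges the two tensor factors on the right.
Consequently, the objects
\[ q_t := \kappa_t^{-1}(e) \in \cA \otimes \cB \qquad\text{and}\qquad h(t) := e(q_t) \in \one \]
depend equivariantly on $t$.
We obtain natural isomorphisms $r_t \colon h(t) \to h(\bar t)$.
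If $t$ is a homotopy fixed point, then $q_t$ is an equivariant object.
The resulting involution of $e(q_t)$ is the composite of $r_t$ with the map induced by $\bar t \simeq t$.

The relation $\kappa_t(q_t) \simeq e$ says that $q_t$ is the coevaluation for $e$.
By uniqueness of duals \cite[Lem.~4.6.1.10]{Lur17}, the first projection is an equivalence from $\mathcal{T}$ to the space of dualizable dg categories.
Its inverse sends $\cA$ to $(\cA,\cA^{\mathrm{op}},\RHom)$.
Therefore
\begin{equation}\label{eq:HH}
h(t) \simeq \cA \otimes_{\cA \otimes \cA^{\mathrm{op}}} \cA = \HH_*(\cA),
\end{equation}
and an equivalence of triples acts on $h$ as its first component acts on Hochschild homology.

\subsection{Computation of the trace}

The Hochschild--Kostant--Rosenberg isomorphism identifies $\HH_i(\Db(Z))$ with $\bigoplus_{p-q=i}\Hh^{p,q}(Z)$.
With the usual normalization by powers of $2\pi i$, it carries the map induced by a Fourier--Mukai functor to \eqref{eq:action}.
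This is \cite[Thm.~1.2]{MS09}, combined with the comparison of functorialities in \cite{Ram10}.
In particular, $\HH_*(\cA) \simeq \Hh(\cA)$.

\begin{lem}\label{lem:reflection}
For $t = (\cA,\cA^\vee,\Gamma)$, the map $r_t \colon \Hh(\cA) \to \Hh(\cA^\vee)$ is the restriction of the operator $r$ that acts on $\Hh^{p,q}(Z)$ by $(-1)^p$.
\end{lem}

\begin{proof}
Taking derived duals identifies $t$ with $(\cA,\cA^{\mathrm{op}},\RHom)$.
In the description \eqref{eq:HH}, the map $r_t \colon \HH_*(\cA) \to \HH_*(\cA^{\mathrm{op}})$ exchanges the two factors of $\cA \otimes \cA^{\mathrm{op}}$.
It is thus natural for all dg functors, and we may assume $\cA = \Db(Z)$.

In that case, $t = t_{\cO_\Delta}$, and $q_t = \cO_\Delta$ with its standard equivariant structure.
So $r_t$ is the action of $\sigma$ on $\RG(Z,\Delta^*\cO_\Delta)$.
The Hochschild--Kostant--Rosenberg map $\Delta^*\cO_\Delta \to \bigoplus \Omega^p_Z[p]$ is adjoint to the exponential of the class of
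\[ 0 \to \mathcal{I}/\mathcal{I}^2 \to \cO_{Z \times Z}/\mathcal{I}^2 \to \cO_\Delta \to 0, \]
where $\mathcal{I}$ is the ideal of the diagonal \cite[Prop.~4.4]{Cal05}.
This extension is equivariant, and $\sigma$ acts on $\mathcal{I}/\mathcal{I}^2 = \Omega^1_Z$ by $-1$.
Hence it acts on the summand $\Omega^p_Z[p]$ by $(-1)^p$.
\end{proof}

\begin{prop}\label{prop:trace}
For every duality $P$ on $\cA$, there is an equivariant complex $Q$ that satisfies \eqref{eq:Q} and
\[ \tr\bigl(\sigma \mid \RG(P \otimes Q)\bigr) = \tr(C\psi). \]
\end{prop}

\begin{proof}
Put $Q := q_{t_P}$.
The symmetry of $P$ identifies $e(E',F)$ with $e(F,E')$.
This identifies $\kappa_{t_P}$ equivariantly with $\sigma^* \circ (\Phi \boxtimes \Phi)$.
Since $\sigma^*P \simeq P$ as equivariant complexes, the definition of $Q$ gives \eqref{eq:Q}.

Let $s$ be the involution of $\RG(P \otimes Q) = h(t_P) \simeq \Hh(\cA)$, and set $t := (\cA,\cA^\vee,\Gamma)$.
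We have equivalences of triples
\[ (\id,\Phi) \colon t_P \to t \qquad\text{and}\qquad (\Phi,\id) \colon \bar t_P \to \bar t. \]
The first component of $\bar t_P \simeq t_P$ is the identity.
Naturality of the maps $r_t$ and Lemma~\ref{lem:reflection} now give
\[ s = \Phi^{-1} \circ r. \]

Suppose that $p - q = 2j$ is even.
The map $x \mapsto x^\vee$ acts on $\Hh^{p,q}(Z)$ by $(-1)^{(p+q)/2}$, and $p = (p+q)/2 + j$.
Hence $r(x) = Cx^\vee$ on even cohomology.
By Lemma~\ref{lem:basic}, $s = C\psi^{-1} = C\psi$ on the even part $L(\cA)_\C$ of $\Hh(\cA)$.

Now let $i$ be odd.
Complex conjugation exchanges $\HH_i(\cA)$ and $\HH_{-i}(\cA)$.
It commutes with $\Phi$, and it anticommutes with $r$ on odd cohomology.
As the traces of an involution are real, we get $\tr(s|_{\HH_{-i}}) = -\tr(s|_{\HH_i})$.
So the odd part does not contribute to the trace.
\end{proof}

\section{Proof of Theorems~\ref{thm:signature} and \ref{thm:orientation}}

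\subsection{The signature congruence}

\begin{proof}[Proof of Theorem~\ref{thm:signature}]
Take $Q$ from Proposition~\ref{prop:trace} and $w$ from Proposition~\ref{prop:w}.
Then $w$ is a characteristic Hodge class with $b(w,w) = \tr(C\psi)$.
Lemma~\ref{lem:vdB} gives the congruence.
\end{proof}

\begin{exmp}
Let $Z$ be a K3 surface.
For $P = \cO_\Delta$, we have $\ch(w) = (4,0,-6)$, and $b(w,w) = \tr(C\psi) = -16$.
For the kernel $\mathcal{I}[1]$ of the spherical twist along $\cO_Z$, we have $\ch(w) = (3,0,-6)$, and $b(w,w) = \tr(C\psi) = -18$.
In both cases, this number equals $\sign(b)$.
\end{exmp}

Liu, Shen and Zhang \cite{LSZ26} ask whether the Euler form on the numerical Grothendieck group of a smooth, proper dg category has positive determinant.
For the Mukai lattice, Theorem~\ref{thm:signature} gives the following analog.

\begin{cor}\label{cor:det}
If $\cA$ admits a duality, then $\chi$ has determinant $1$ on $L(\cA)$.
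\end{cor}

\begin{proof}
Let $m$ be the rank of $L(\cA)$.
The traces of $\psi$ on $L^{j,-j}$ and $L^{-j,j}$ are equal integers, so $\tr(C\psi) \equiv \tr(\psi) \bmod 4$.
By Theorem~\ref{thm:signature},
\[ \det b = (-1)^{(m - \sign b)/2} = (-1)^{(m - \tr\psi)/2} = \det\psi. \]
Since $\det b = \det\psi \cdot \det\chi$, the claim follows.
\end{proof}

\subsection{Orientation}

\begin{proof}[Proof of Theorem~\ref{thm:orientation}]
Fix a duality on $\cA$.
The circle group acts on $V := L(\cA)_\R$, with weight $j$ on $L^{j,-j}$.
This action preserves $\chi$ and commutes with the isometry $\psi$.
Together they generate a compact group that contains $C$.
Choose an orthogonal decomposition $V = V_+ \oplus V_-$ into a positive-definite and a negative-definite subspace that are stable under this group.
Let $J$ act on $V_\pm$ by $\pm 1$.
The involutions $J$, $C$ and $\psi$ commute, and $\sign(b) = \tr(J\psi)$.

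Let $W \subseteq V$ be the subspace on which $J = -C$.
The form $\chi(x,Cy)$ is negative-definite on $W$ and positive-definite on its orthogonal complement.
Hence $\dim W = \nu(\cA)$.
By Theorem~\ref{thm:signature},
\[ 2\tr(C\psi|_W) = \tr(C\psi) - \tr(J\psi) \equiv 0 \bmod 8. \]
Let $k$ be the dimension of the $(-1)$-eigenspace of $C\psi$ on $W$.
Then $\nu(\cA) - 2k \equiv 0 \bmod 4$.
So $\nu(\cA)$ is even, and $\det(C\psi|_W) = (-1)^{\nu(\cA)/2}$.

A real representation of the circle without invariants has a canonical complex structure, so all its automorphisms have positive determinant.
The invariant parts of $W$ and $V_-$ are both equal to $V_- \cap L^{0,0}$, where $C = \id$.
Therefore
\[ o(\psi) = \det(\psi|_{V_-}) = \det(C\psi|_W) = (-1)^{\nu(\cA)/2}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Serre duality, $\chi$ is symmetric on $K(X)$.

\ref{cor:symmetric}.
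Since $\Phi_P$ is an equivalence, $\Hom(P,P) \simeq \Hom(\cO_\Delta,\cO_\Delta) = \C$.
By Remark~\ref{rem:linearization}, $P$ is a duality on $\Db(X)$.
Let $\psi$ be its involution, and let $\psi_0(x) = x^\vee$ be that of $\cO_\Delta$.
Then $\Phi_P$ acts on $K(X)$ by $\psi_0\psi$, and $o(\psi_0) = o(\psi)$ by Theorem~\ref{thm:orientation}.

\ref{cor:twist}.
As $n$ is even, $RF = \id + S_\cA$ on $L(\cA)$.
Hence $\chi(Fx,Fy) = \chi(x,y) + \chi(y,x)$.
The twist acts on $K(X)$ by $\id - FR$, so it is signed by Lemma~\ref{lem:seifert} and Corollary~\ref{cor:det}.
\end{proof}

\begin{exmp}
Let $X \subset \mathbf{P}^5$ be a smooth sextic fourfold.
In terms of Mukai vectors, the Hodge--Riemann relations show that $\chi(x,Cy)$ is positive-definite on $\Hh^4$.
It is hyperbolic on both $\Hh^0 \oplus \Hh^8$ and $\Hh^2 \oplus \Hh^6$.
Hence $\nu = 2$, and the integral Hodge isometry $x \mapsto x^\vee$ is non-signed.
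By Corollary~\ref{cor:main}, no product of conjugates of autoequivalences with symmetric kernel induces it.
\end{exmp}

\section{Dualities on twisted K3 surfaces}\label{sect:K3}

Let $(X,\alpha)$ be a projective twisted K3 surface with $B$-field lift $B$.
In terms of twisted kernels, a duality is an equivariant $P \in \Db(X \times X,\alpha^{-1} \boxtimes \alpha^{-1})$ for which $\Phi_P \colon \Db(X,\alpha) \to \Db(X,\alpha^{-1})$ is an equivalence.
For any such equivalence, symmetric or not, the contravariant functor $\Psi = \Phi_P(-)^\vee$ acts on $\widetilde{\Hh}(X,B,\Z)$ by $\iota \circ \Phi^{\Hh}_P$.
Here
\[ \iota \colon \widetilde{\Hh}(X,-B,\Z) \to \widetilde{\Hh}(X,B,\Z) \]
is $-\id$ on $\Hh^2$ and $\id$ on $\Hh^0 \oplus \Hh^4$.
It is non-signed \cite[Ex.~2.4]{Rei19}.

\subsection{Stability conditions}

Let $N \subset \widetilde{\Hh}(X,B,\Z)$ be the lattice of Hodge classes; its Mukai pairing has two positive directions.
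Let $\cP_0$ be the set of $\Omega \in N_\C$ whose real and imaginary parts span a positive plane that is orthogonal to no $(-2)$-class of $N$.
It has two connected components, which are exchanged by conjugation.
Let $\Stab^\dagger(X,\alpha)$ be the component of the space of stability conditions with the support property that contains those for which all skyscraper sheaves are stable of the same phase.
We use three known results.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item\label{K3:kernel} Every equivalence between derived categories of twisted K3 surfaces has a kernel, which is unique up to isomorphism \cite[Thm.~1.1]{CS07}.
\item\label{K3:cover} The central charge makes $\Stab^\dagger(X,\alpha)$ a Galois covering of one component $\cP_0^+$ of $\cP_0$.
Its deck group is the group $\Aut_0^\dagger$ of cohomologically trivial autoequivalences that preserve $\Stab^\dagger(X,\alpha)$; see \cite[Thm.~1.1]{Bri08} and \cite[Prop.~3.10]{HMS08}.
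\item\label{K3:torelli} Every signed Hodge isometry between twisted Mukai lattices is induced by an equivalence that respects the components $\Stab^\dagger$; see \cite[Thm.~0.1]{HS06} and \cite[Thm.~2.12]{BM14}, as stated in \cite[Thm.~2.9]{Ouc26}.
\end{enumerate}

A contravariant equivalence $\Psi$ sends a stability condition $\tau = (Z,\cP)$ to the stability condition $\Psi_*\tau = (Z',\cP')$ with
\[ Z'(\Psi E) := -\overline{Z(E)} \qquad\text{and}\qquad \cP'(\phi) := \Psi\bigl(\cP(1-\phi)\bigr). \]
This is a homeomorphism of stability spaces, and it is compatible with composition.
Since $\cO_x^\vee \simeq \cO_x[-2]$, the derived dual maps $\Stab^\dagger(X,\alpha^{-1})$ to $\Stab^\dagger(X,\alpha)$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:K3}]
Let $\Phi_P \colon \Db(X,\alpha) \to \Db(X,\alpha^{-1})$ be an equivalence.
Let $\Psi$ and $\Psi'$ be the contravariant functors attached to $P$ and $\sigma^*P$.
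Then
\[ \Hom(\Psi'E,F) \simeq \Hom(\Psi F,E) \simeq \Hom(\Psi^{-1}E,F), \]
so $\Psi' \simeq \Psi^{-1}$.
By \ref{K3:kernel} and Remark~\ref{rem:linearization}, $P$ underlies a duality if and only if $\Psi^2 \simeq \id$.

A duality thus acts by an involution.
It is non-signed because $\iota$ is non-signed and $\Phi_P^{\Hh}$ is signed \cite[Thm.~A]{Rei19}.

Conversely, let $\psi$ be a non-signed Hodge involution.
The isometry $\iota^{-1}\psi$ is signed.
By \ref{K3:torelli}, there is a contravariant autoequivalence $\Psi_0$ that induces $\psi$ and preserves $\Stab^\dagger(X,\alpha)$.

The involution $\psi$ acts by $\pm 1$ on $\widetilde{\Hh}^{2,0}$, so its restriction to $N$ is non-signed.
Hence each of its eigenspaces $N^\pm \subset N_\R$ has exactly one positive direction.
Choose positive vectors $x \in N^-$ and $y \in N^+$.
Every $(-2)$-class has a non-zero projection to $N^-$ or to $N^+$.
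So if $x$ and $y$ avoid countably many hyperplanes, then $\Omega := x + iy$ lies in $\cP_0$.
After replacing $y$ by $-y$ if necessary, $\Omega \in \cP_0^+$.

Choose $\tau \in \Stab^\dagger(X,\alpha)$ over $\Omega$.
Then $\Psi_{0*}\tau$ lies over
\[ -\psi(\overline{\Omega}) = -(-x - iy) = \Omega. \]
By \ref{K3:cover}, there is $\Theta \in \Aut_0^\dagger$ such that $\Psi := \Theta\Psi_0$ fixes $\tau$.
The autoequivalence $\Psi^2$ lies in $\Aut_0^\dagger$ and fixes $\tau$.
As deck transformations act freely, $\Psi^2 \simeq \id$.
Hence $\Psi$ comes from a duality, and it induces $\psi$.
\end{proof}

\begin{thebibliography}{HMS09}

\bibitem[AS68a]{AS68a} M.~Atiyah and G.~Segal. The index of elliptic operators. II. \textit{Ann.\ of Math.\ (2)}, 87:531--545, 1968.

\bibitem[AS68b]{AS68b} M.~Atiyah and I.~Singer. The index of elliptic operators. III. \textit{Ann.\ of Math.\ (2)}, 87:546--604, 1968.

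\bibitem[AT14]{AT14} N.~Addington and R.~Thomas. Hodge theory and derived categories of cubic fourfolds. \textit{Duke Math.\ J.}, 163(10):1885--1927, 2014.

\bibitem[Ati66]{Ati66} M.~Atiyah. Power operations in K-theory. \textit{Quart.\ J.\ Math.\ Oxford (2)}, 17:165--193, 1966.

\bibitem[Ber09]{Ber09} M.~Bernardara. A semiorthogonal decomposition for Brauer--Severi schemes. \textit{Math.\ Nachr.}, 282(10):1406--1413, 2009.

\bibitem[BFN10]{BFN10} D.~Ben-Zvi, J.~Francis, and D.~Nadler. Integral transforms and Drinfeld centers in derived algebraic geometry. \textit{J.\ Amer.\ Math.\ Soc.}, 23(4):909--966, 2010.

\bibitem[BFQ79]{BFQ79} P.~Baum, W.~Fulton, and G.~Quart. Lefschetz--Riemann--Roch for singular varieties. \textit{Acta Math.}, 143:193--211, 1979.

\bibitem[BH04]{BH04} I.~Brunner and K.~Hori. Orientifolds and mirror symmetry. \textit{J.\ High Energy Phys.}, 2004(11):005.

\bibitem[BM14]{BM14} A.~Bayer and E.~Macr\`i. MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations. \textit{Invent.\ Math.}, 198(3):505--590, 2014.

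\bibitem[Bri08]{Bri08} T.~Bridgeland. Stability conditions on K3 surfaces. \textit{Duke Math.\ J.}, 141(2):241--291, 2008.

\bibitem[C\u{a}l05]{Cal05} A.~C\u{a}ld\u{a}raru. The Mukai pairing. II. The Hochschild--Kostant--Rosenberg isomorphism. \textit{Adv.\ Math.}, 194(1):34--66, 2005.

\bibitem[CS07]{CS07} A.~Canonaco and P.~Stellari. Twisted Fourier--Mukai functors. \textit{Adv.\ Math.}, 212(2):484--503, 2007.

\bibitem[Don90]{Don90} S.~Donaldson. Polynomial invariants for smooth four-manifolds. \textit{Topology}, 29(3):257--315, 1990.

\bibitem[Ela11]{Ela11} A.~Elagin. Cohomological descent theory for a morphism of stacks and for equivariant derived categories. \textit{Sb.\ Math.}, 202(4):495--526, 2011.

\bibitem[HMS08]{HMS08} D.~Huybrechts, E.~Macr\`i, and P.~Stellari. Stability conditions for generic K3 categories. \textit{Compos.\ Math.}, 144(1):134--162, 2008.

\bibitem[HMS09]{HMS09} D.~Huybrechts, E.~Macr\`i, and P.~Stellari. Derived equivalences of K3 surfaces and orientation. \textit{Duke Math.\ J.}, 149(3):461--507, 2009.

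\bibitem[HS06]{HS06} D.~Huybrechts and P.~Stellari. Proof of C\u{a}ld\u{a}raru's conjecture. In \textit{Moduli spaces and arithmetic geometry}, Adv.\ Stud.\ Pure Math.\ 45, pp.~31--42, 2006.

\bibitem[Huy16]{Huy16} D.~Huybrechts. On derived categories of K3 surfaces, symplectic automorphisms and the Conway group. In \textit{Development of moduli theory, Kyoto 2013}, Adv.\ Stud.\ Pure Math.\ 69, pp.~387--405, 2016.

\bibitem[Kuz11]{Kuz11} A.~Kuznetsov. Base change for semiorthogonal decompositions. \textit{Compos.\ Math.}, 147(3):852--876, 2011.

\bibitem[LSZ26]{LSZ26} Y.~Liu, Y.~Shen, and Z.~Zhang. Cartan determinants in algebraic geometry. arXiv:2609.29598.

\bibitem[Lur17]{Lur17} J.~Lurie. \textit{Higher Algebra}. 2017.

\bibitem[MH73]{MH73} J.~Milnor and D.~Husemoller. \textit{Symmetric bilinear forms}. Berlin: Springer, 1973.

\bibitem[MS09]{MS09} E.~Macr\`i and P.~Stellari. Infinitesimal derived Torelli theorem for K3 surfaces. With an appendix by S.~Mehrotra. \textit{Int.\ Math.\ Res.\ Not.}, 2009(17):3190--3220.

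\bibitem[Ouc26]{Ouc26} G.~Ouchi. Connected components of spaces of stability conditions on twisted K3 surfaces. arXiv:2612.44494.

\bibitem[Per22]{Per22} A.~Perry. The integral Hodge conjecture for two-dimensional Calabi--Yau categories. \textit{Compos.\ Math.}, 158(2):287--333, 2022.

\bibitem[Ram10]{Ram10} A.~Ramadoss. The Mukai pairing and integral transforms in Hochschild homology. \textit{Mosc.\ Math.\ J.}, 10(3):629--645, 2010.

\bibitem[Rei19]{Rei19} E.~Reinecke. Autoequivalences of twisted K3 surfaces. \textit{Compos.\ Math.}, 155(5):912--937, 2019.

\bibitem[Sze01]{Sze01} B.~Szendr\H{o}i. Diffeomorphisms and families of Fourier--Mukai transforms in mirror symmetry. In \textit{Applications of algebraic geometry to coding theory, physics and computation}, pp.~317--337. Dordrecht: Kluwer, 2001.

\end{thebibliography}
\end{document}
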